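\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Whitney pyramids]{Whitney pyramids and Schauder bases in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

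\begin{abstract}
We show that the Lipschitz-free space over an arbitrary subset of a finite dimensional normed space has a Schauder basis. This answers a question left open by the work of Lancien and Perneck\'a and of H\'ajek and Perneck\'a. More generally, $\F(M)$ has a Schauder basis whenever $M$ is a separable metric space with a Lipschitz light map into a Carnot group. This covers all subsets of Carnot groups and all separable spaces of finite Lipschitz dimension. The proof uses Whitney-type partitions of unity over nets at all scales, with the points of the nets kept as additional coordinates.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with Schauder bases in Lipschitz-free spaces. The space $\F(M)$ linearizes the Lipschitz maps defined on a metric space $M$, and its approximation properties measure how well such maps can be recovered from finitely many values. These properties have been much studied since the work of Godefroy and Kalton \cite{GK03}. The approximation property may fail when $M$ is compact (see \cite{GO14}, \cite{HLP16}), and the bounded approximation property may fail when $M$ is uniformly discrete (see \cite{OAI26}).

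Our motivation comes from the finite dimensional case. Lancien and Perneck\'a \cite{LP13} proved that $\F(M)$ has the bounded approximation property for every doubling space $M$, and hence for every $M\subset\R^n$. By an example of Szarek \cite{Sza87}, this property does not in general yield a basis. Borel-Mathurin \cite{Bor12} found a finite dimensional decomposition of $\F(\R^n)$, and H\'ajek and Perneck\'a \cite{HP14} constructed a Schauder basis of that space. These papers left open whether $\F(M)$ has a Schauder basis for \emph{every} subset $M$ of $\R^n$. The answer is known to be positive for sets with nonempty interior \cite{Kau15}, for nets (see \cite{HN17}, \cite{HM22}) and for snowflakes \cite{AACD21}. Bases are also known for hyperbolic groups \cite{DK22}. See \cite{AM26} and \cite{Mas26} for recent work on free spaces over nets and over other discrete subsets of normed spaces.

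The main result of this paper is a positive answer for all subsets of $\R^n$. In fact, we prove that $\F(M)$ has a Schauder basis for every separable metric space $M$ which admits a Lipschitz light map into a Carnot group (Theorem \ref{main}). No regularity of $M$ is assumed, and $M$ need not be doubling or locally compact.

We start from the construction used by Medina \cite{Med23} to produce H\"older retractions onto compact convex sets, which builds on \cite{Whi34}, \cite{LN05} and \cite{BDS21}. There, one fixes a net at every dyadic scale, assigns a scale to each point, and replaces the point by an average of nearby points of the net of that scale. Two points whose distance is large compared with their scale are handled by a bound on the displacement. Two close points are handled by the partition of unity. Averaging of this kind gives uniformly bounded operators on $\F(M)$. The obstacle to obtaining a basis is that the operators of different scales do not commute.

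We remove this obstacle by giving each point of each net a coordinate of its own. This replaces $\F(M)$ by $\F(M)\oplus_1\ell_1$, which is isomorphic to it. The averaging can then be carried out one scale at a time, and the resulting projections commute. Moreover, the weights may be borrowed from an ambient space, even when the ambient nets miss $M$ altogether. The use of an extra summand $\ell_p$ to produce a basis is due to Lusky \cite{Lus96}, whose theorem assumes that commuting approximations are already given. Our index set resembles a hyperbolic filling, an object that was applied to free spaces by Gartland \cite{Gar25}.

In Section \ref{basis} we isolate the structure that is needed, which we call a Whitney pyramid, and prove that it yields a basis (Theorem \ref{criterion}). In Section \ref{examples} we construct a pyramid on every Carnot group and show that pyramids can be pulled back by Lipschitz light maps. We do not settle the case of general doubling spaces (see Remark \ref{doubling}).

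\subsection{Definitions and notation.}

All Banach spaces are real. A metric space $(M,d)$ has a base point $0$, and $B(x,r)$ is the closed ball of radius $r$ about $x$. The Lipschitz-free space $\F(M)$ comes with an isometry $\delta:M\to\F(M)$ such that $\delta(0)=0$ and $\delta(M)$ has dense linear span. For every Banach space $Y$ and every $K$-Lipschitz map $g:M\to Y$ with $g(0)=0$, there is an operator $\F(M)\to Y$ of norm at most $K$ sending $\delta(x)$ to $g(x)$. We refer to \cite{Wea18} for this background.

We will need the following theorem of C\'uth, Doucha and Wojtaszczyk \cite{CDW16}.

\begin{fact}\label{absorb}
If $M$ is infinite then $\F(M)$ has a complemented subspace isomorphic to $\ell_1$. Consequently, $\F(M)$ is isomorphic to $\F(M)\oplus_1\ell_1$.
\end{fact}

Let $r>0$. A set $S\subset M$ is $r$-connected if any two of its points are joined by a finite sequence in $S$ with steps of length at most $r$. The $r$-components of a set are its maximal $r$-connected subsets. They form a partition of the set, and points in different components are at distance greater than $r$.

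Following Cheeger and Kleiner \cite{CK13}, a Lipschitz map $f:M\to N$ is \emph{Lipschitz light} if there is $L\ge1$ with the following property: for all $r>0$ and all $W\subset N$ with $\diam W\le r$, the $r$-components of $f^{-1}(W)$ have diameter at most $Lr$. Every bi-Lipschitz embedding is Lipschitz light. The space $M$ has \emph{finite Lipschitz dimension} if it admits a Lipschitz light map into some $\R^n$. The facts we need about Carnot groups are recalled in Section \ref{examples}.

\section{Bases from Whitney pyramids}\label{basis}

The aim of this section is the next criterion.

\begin{theorem}\label{criterion}
If a metric space $M$ carries a Whitney pyramid, then $\F(M)$ has a Schauder basis.
\end{theorem}

\subsection{The pyramid.}

We begin with the definition. The nodes play the role of the points of the nets, and the weights play the role of the partition of unity.

\begin{definition}\label{pyramid}
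Let $\theta\in(0,1)$ and $C\ge1$. Consider
\begin{itemize}
\item a countable set $I$ of \emph{nodes}, which is a disjoint union of \emph{levels} $I_k$, $k\in\Z$;
\item for each node $j$, a \emph{cell} $c_j\subset M$ and a point $x_j\in c_j$;
\item real \emph{weights} $a_{ji}$ for $j\in I_{k+1}$, $i\in I_k$ and $k\in\Z$.
\end{itemize}
For $j\in I_k$ we write $|j|=k$ and $r_j=\theta^k$. For any two nodes we put
$$\rho(j,j')=d(x_j,x_{j'})+r_j+r_{j'}.$$
We call $i$ a \emph{parent} of $j$ if $a_{ji}\ne0$. These data form a \emph{Whitney pyramid} with constants $(\theta,C)$ if the following conditions hold.
\begin{enumerate}
\item[(P1)] For every $k$, the cells $c_j$ with $j\in I_k$ cover $M$ and have diameter at most $C\theta^k$, and each point of $M$ lies in $c_j$ for only finitely many $j\in I_k$.
\item[(P2)] If $i$ is a parent of $j$ then $B(x,r_i)\subset c_i$ for every $x\in c_j$. In particular, $j$ has finitely many parents. Moreover, $\sum_ia_{ji}=1$.
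\item[(P3)] For $k\le|j|$, define $a_j^k\in\ell_1(I_k)$ as the unit vector at $j$ if $k=|j|$, and by $a_j^k=\sum_ia_{ji}a_i^k$ if $k<|j|$. Then, whenever $k\le\min\{|j|,|j'|\}$,
$$\|a_j^k\|_1\le C\qquad\text{and}\qquad\|a_j^k-a_{j'}^k\|_1\le C\theta^{-k}\rho(j,j').$$
\end{enumerate}
\end{definition}

The essential point in (P3) is that $C$ does not depend on the number of levels between $k$ and $|j|$.

\begin{example}
Let $M=\R$ and $\theta=1/2$. Let $I_k$ be a copy of $2^{-k}\Z$, with $x_j$ the corresponding point and $c_j=B(x_j,3r_j)$. Let $a_{ji}$ be the weights of linear interpolation at $x_j$ between consecutive points of the previous level. Then $a_j^k$ consists of the weights of linear interpolation at $x_j$ between consecutive points of $2^{-k}\Z$. We obtain a pyramid with $C=6$.
\end{example}

For the rest of the section we fix a pyramid on $M$. Let $A(j)$ be the set consisting of $j$, its parents, their parents, and so on. By (P2), $A(j)$ meets every level $k\le|j|$. The vector $a_j^k$ is supported in $A(j)\cap I_k$ and its entries add up to $1$. Also by (P2),
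\begin{equation}\label{pad}
c_j\subset c_i\quad\text{and}\quad B(x_j,r_i)\subset c_i\qquad\text{for every }i\in A(j)\setminus\{j\}.
\end{equation}

We write $i\prec j$ if $|i|<|j|$ and $c_j\subset c_i$. This relation is transitive, and it holds for all $i\in A(j)\setminus\{j\}$. Let
$$\Lambda_0=\{j\in I:\ d(0,c_j)\le r_j\}.$$
A set $\Lambda\subset I$ is an \emph{ideal} if it contains $\Lambda_0$ and if $i\prec j\in\Lambda$ implies $i\in\Lambda$. The set $\Lambda_0$ is itself an ideal. Note that
\begin{equation}\label{top}
\text{if }i=j\text{ or }i\prec j,\text{ and }r_i\ge d(x_j,0),\text{ then }i\in\Lambda_0.
\end{equation}

We will work in the space
$$X=\F(M)\oplus_1\ell_1(I).$$
Let $(\ep_j)_{j\in I}$ be the unit vectors of $\ell_1(I)$, and set
$$e_j=\delta(x_j)+r_j\ep_j\qquad(j\in I).$$
One may think of $e_j$ as the end of a segment of length $r_j$ attached to $M$ at $x_j$.

\begin{lemma}\label{extend}
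The vectors $e_j$ are linearly independent and span a dense subspace of $X$. Let $T:\spn\{e_j\}\to X$ be linear, and suppose that for all $j,j'\in I$,
$$\|Te_j-Te_{j'}\|\le K\rho(j,j')\qquad\text{and}\qquad\|Te_j\|\le K\big(d(x_j,0)+r_j\big).$$
Then $T$ extends to an operator on $X$ of norm at most $K$.
\begin{proof}
Independence is seen from the coordinates in $\ell_1(I)$. Given $x\in M$, use (P1) to choose $j_n\in I_n$ with $x\in c_{j_n}$. Then $e_{j_n}\to\delta(x)$ as $n\to\infty$. Hence the closed span of the $e_j$ contains $\F(M)$, and therefore it contains every $\ep_j$.

The sequence $(Te_{j_n})$ is Cauchy. Call its limit $g(x)$. Passing to the limit in the hypotheses, we get $g(0)=0$ and
$$\|Te_j-g(x)\|\le K\big(d(x_j,x)+r_j\big)\qquad(j\in I,\ x\in M).$$
One more passage to the limit shows that $g$ is $K$-Lipschitz. Define an operator on $X$ by
$$\delta(x)\mapsto g(x),\qquad \ep_j\mapsto\big(Te_j-g(x_j)\big)/r_j.$$
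It has norm at most $K$ on each of the two summands, hence on $X$, and it sends $e_j$ to $Te_j$.
\end{proof}
\end{lemma}

\subsection{Whitney-type projections.}

Fix an ideal $\Lambda$. We define a linear map $P=P_\Lambda$ on $\spn\{e_j\}$ by
\begin{equation}\label{defP}
Pe_j=\begin{cases}e_j&\text{if }j\in\Lambda,\\[2pt] \sum_ia_{ji}Pe_i&\text{if }j\notin\Lambda.\end{cases}
\end{equation}
By \eqref{top}, all nodes of $A(j)$ of sufficiently low level belong to $\Lambda$, so the recursion terminates. The map $P$ is a projection onto $\spn\{e_j:j\in\Lambda\}$.

The scale at which $P$ averages near the node $j$ is described by
$$\ell(j)=\max\{|i|:\ i\in A(j)\cap\Lambda\}.$$
Apply \eqref{top} to a node of $A(j)$ whose level is the largest $k\le|j|$ with $\theta^k\ge d(x_j,0)$. This gives
\begin{equation}\label{scale}
\theta^{\ell(j)}\le r_j+\theta^{-1}d(x_j,0).
\end{equation}
No node of $A(j)$ of level greater than $\ell(j)$ lies in $\Lambda$. So, iterating \eqref{defP},
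\begin{equation}\label{expand}
Pe_j=\sum_{i\in I_k}a_j^k(i)\,Pe_i\qquad\text{whenever }\ell(j)\le k\le|j|.
\end{equation}

Choose $m\in\N$ with $(C+1)\theta^m\le1$. The next lemma says that the scale varies slowly, as it does in a Whitney decomposition.

\begin{lemma}\label{grading}
Let $j,j'\in I$ and $k\in\Z$ satisfy $k\le\ell(j)$, $k\le|j'|$ and $d(x_j,x_{j'})\le\theta^k$. Then every $i\in A(j')$ with $|i|\le k-m$ belongs to $\Lambda$.
\begin{proof}
The set $A(j)\cap\Lambda$ contains a node of level $\ell(j)$, and it contains the parents of each of its elements. So it contains a node $u$ of level $k$. The cell $c_u$ contains $x_j$ and has diameter at most $C\theta^k$. Since $i\ne j'$, \eqref{pad} yields
$$c_u\subset B\big(x_{j'},(C+1)\theta^k\big)\subset B(x_{j'},r_i)\subset c_i.$$
Thus $i\prec u$, and $i\in\Lambda$.
\end{proof}
\end{lemma}

We now bound the displacement of $P$. Put $D=C^{m+1}(C+1)\theta^{-m}$.

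\begin{lemma}\label{displacement}
For every $j\in I$,
$$\|Pe_j-\delta(x_j)\|\le D\,\theta^{\ell(j)}.$$
\begin{proof}
Let $l=\ell(j)$. We claim that for $0\le s\le m$ and $i\in A(j)$ with $|i|=l-m+s$,
\begin{equation}\label{steps}
\|Pe_i-\delta(x_j)\|\le C^s(C+1)\theta^{l-m}.
\end{equation}
Suppose first that $i\in\Lambda$. Both $x_i$ and $x_j$ lie in $c_i$, so the left-hand side equals $d(x_i,x_j)+r_i\le(C+1)r_i$, and \eqref{steps} holds. This covers the case $s=0$, by Lemma \ref{grading} with $j'=j$ and $k=l$. If $i\notin\Lambda$, then
$$Pe_i-\delta(x_j)=\sum_ua_{iu}\big(Pe_u-\delta(x_j)\big),$$
and $\sum_u|a_{iu}|\le C$ by (P3). So \eqref{steps} follows by induction on $s$.

Finally, we use \eqref{expand} with $k=l$, the bound $\|a_j^l\|_1\le C$, and \eqref{steps} with $s=m$.
\end{proof}
\end{lemma}

\begin{prop}\label{bounded}
For every ideal $\Lambda$, the map $P_\Lambda$ extends to a projection on $X$ of norm at most
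$$K=C\big(D\theta^{-2m-1}+C+1\big).$$
\begin{proof}
We check the hypotheses of Lemma \ref{extend}. By Lemma \ref{displacement} and \eqref{scale},
$$\|Pe_j\|\le d(x_j,0)+D\theta^{\ell(j)}\le(1+D\theta^{-1})\big(d(x_j,0)+r_j\big),$$
and $1+D\theta^{-1}\le K$.

Now take $j,j'\in I$ and write $\rho=\rho(j,j')$. We may assume that $l:=\ell(j')\le\ell(j)$. Put $k=l+m+1$. There are two cases.

\textit{Case 1}. Suppose that $\rho>\theta^k$. By Lemma \ref{displacement},
$$\|Pe_j-Pe_{j'}\|\le d(x_j,x_{j'})+2D\theta^l\le\big(1+2D\theta^{-m-1}\big)\rho.$$
This is at most $K\rho$, because $\theta^{-m}\ge2$.

\textit{Case 2}. Suppose that $\rho\le\theta^k$. Then $|j|,|j'|\ge k$ and $d(x_j,x_{j'})\le\theta^k$. If we had $\ell(j)\ge k$, Lemma \ref{grading} would put the nodes of $A(j')$ of level $k-m=l+1$ in $\Lambda$, contradicting $\ell(j')=l$. Hence $\ell(j)<k$, and \eqref{expand} applies at level $k$ to both $j$ and $j'$. The entries of $a_j^k-a_{j'}^k$ add up to zero, so
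\begin{equation}\label{difference}
Pe_j-Pe_{j'}=\sum_{i\in I_k}\big(a_j^k(i)-a_{j'}^k(i)\big)\big(Pe_i-\delta(x_j)\big).
\end{equation}

Only nodes $i\in A(j)\cup A(j')$ contribute to this sum. For such a node, $c_i$ contains $x_j$ or $x_{j'}$, and therefore $d(x_i,x_j)\le(C+1)\theta^k$. Apply Lemma \ref{grading} at level $l$ to the pairs $(j,j)$ and $(j',j')$. It shows that all nodes of $A(j)\cup A(j')$ of level $l-m$ lie in $\Lambda$. Thus $\ell(i)\ge l-m$, and Lemma \ref{displacement} gives
$$\|Pe_i-\delta(x_j)\|\le D\theta^{l-m}+(C+1)\theta^k=\big(D\theta^{-2m-1}+C+1\big)\theta^k.$$
Inserting this bound and (P3) in \eqref{difference}, we obtain $\|Pe_j-Pe_{j'}\|\le K\rho$.
\end{proof}
\end{prop}

\subsection{The basis.}

For $j\in I\setminus\Lambda_0$, consider the nonzero vector
$$b_j=e_j-\sum_ia_{ji}e_i.$$
An ideal contains the parents of its elements. Hence \eqref{defP} gives, for every ideal $\Lambda$,
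\begin{equation}\label{diagonal}
P_\Lambda b_j=\begin{cases}b_j&\text{if }j\in\Lambda,\\ 0&\text{if }j\notin\Lambda.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}]
We may assume that $M$ is infinite. Then $\Lambda_0$ and $I\setminus\Lambda_0$ are both infinite. Indeed, $\Lambda_0$ meets every level, and a node of high level whose cell contains a given point $x\ne0$ is not in $\Lambda_0$. By Fact \ref{absorb}, it suffices to find a basis of $X$. Write $P_0=P_{\Lambda_0}$. We treat the range and the kernel of $P_0$ separately.

The range of $P_0$ is the closed span of $\{e_j:j\in\Lambda_0\}$. For these nodes $d(x_j,0)\le(C+1)r_j$. So, for finitely supported scalars $(t_j)_{j\in\Lambda_0}$,
$$\sum_j|t_j|r_j\le\Big\|\sum_jt_je_j\Big\|\le(C+2)\sum_j|t_j|r_j.$$
Thus the range of $P_0$ is isomorphic to $\ell_1$.

The kernel of $P_0$ is the closed span of $\{b_j:j\notin\Lambda_0\}$. Indeed, it contains these vectors by \eqref{diagonal}. Conversely, $e_j-P_0e_j=0$ for $j\in\Lambda_0$, while
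$$e_j-P_0e_j=b_j+\sum_ia_{ji}(e_i-P_0e_i)\qquad\text{for }j\notin\Lambda_0.$$
By induction, every $e_j-P_0e_j$ is a finite combination of the vectors $b_i$.

It remains to order the $b_j$. For each $j$ there are only finitely many $i\notin\Lambda_0$ with $i\prec j$. Their levels lie in a finite range by \eqref{top}, and on each level there are finitely many by (P1). Go through an arbitrary enumeration of $I\setminus\Lambda_0$. On reaching a node $j$ which has not yet been listed, list first the missing nodes $i\prec j$ of $I\setminus\Lambda_0$, in order of increasing level, and then $j$. Since $\prec$ is transitive, this produces an enumeration $(j_n)_{n\in\N}$ of $I\setminus\Lambda_0$ such that every
$$\Lambda_n=\Lambda_0\cup\{j_1,\dots,j_n\}$$
is an ideal. By \eqref{diagonal} and Proposition \ref{bounded}, for all $n\le N$ and all scalars $t_1,\dots,t_N$,
$$\Big\|\sum_{s=1}^nt_sb_{j_s}\Big\|=\Big\|P_{\Lambda_n}\sum_{s=1}^Nt_sb_{j_s}\Big\|\le K\Big\|\sum_{s=1}^Nt_sb_{j_s}\Big\|.$$
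Therefore $(b_{j_n})$ is a Schauder basis of $\ker P_0$. Interlacing it with a basis of the range of $P_0$ gives a basis of $X$.
\end{proof}

\begin{remark}
The basis of $\F(M)\oplus_1\ell_1$ obtained above is explicit, and its constant is bounded in terms of $\theta$ and $C$ alone.
\end{remark}

\section{Carnot groups and Lipschitz light maps}\label{examples}

We now construct pyramids, in order to prove our main result.

\begin{theorem}\label{main}
Let $M$ be a separable metric space which admits a Lipschitz light map into a Carnot group. Then $\F(M)$ has a Schauder basis.
\end{theorem}

A Carnot group $G$ is a connected and simply connected nilpotent Lie group with a stratified Lie algebra. We fix a basis $X_1,\dots,X_q$ of the first layer, viewed as left invariant vector fields. We equip $G$ with the Carnot--Carath\'eodory distance $d$ for which this basis is orthonormal. The basic example is the Euclidean space $\R^q$, with $X_b=\partial/\partial x_b$. For a smooth function $g$ we write $\nabla g=(X_bg)_b$ and $\nabla^2g=(X_aX_bg)_{a,b}$. We denote by $\|\cdot\|_\infty$ the supremum over $G$ of the Euclidean norm.

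The following standard facts may be found in \cite{LeD17}.
\begin{itemize}
\item The distance $d$ is left invariant and induces the manifold topology, and closed balls are compact.
\item There are automorphisms $\Delta_t$, $t>0$, which multiply distances by $t$ and satisfy $X_b(g\circ\Delta_t)=t\,(X_bg)\circ\Delta_t$. In particular, a ball of radius $Rr$ contains at most $N(R)$ points of an $r$-separated set, where $N(R)$ does not depend on $r$.
\item There is a smooth homomorphism $\pi=(\pi_1,\dots,\pi_q):G\to\R^q$ such that $X_a\pi_b$ equals $1$ if $a=b$ and $0$ otherwise.
\item The distance is the infimum of the lengths of horizontal curves, and the derivative of $g$ along such a curve is at most $|\nabla g|$ times the speed. Hence $|g(x)-g(y)|\le\|\nabla g\|_\infty\,d(x,y)$.
\end{itemize}
Functions of the form $t+\langle v,\pi(\cdot)\rangle$, with $t\in\R$ and $v\in\R^q$, will be called \emph{affine}.

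\subsection{The pyramid of a Carnot group.}

An ordinary partition of unity may lose a constant factor in the Lipschitz norm at each level, which is incompatible with (P3). We therefore use partitions which reproduce affine functions. This is a familiar way to obtain smoothness in the theory of subdivision (see \cite{CDM91}).

Fix a smooth function $\chi:G\to[0,1]$ which equals $1$ on the unit ball about the identity and is supported in the ball of radius $2$. Given $r>0$, take a maximal $r$-separated set $Y\subset G$. For $y\in Y$, put
$$\chi_y(x)=\chi\big(\Delta_{1/r}(y^{-1}x)\big),\qquad\varphi_y=\frac{\chi_y}{\sum_{z\in Y}\chi_z}.$$
The denominator is at least $1$, and at each point at most $N(2)$ of the supports meet.

Let $J(r)=Y\times\{0,1,\dots,q\}$. To each $i\in J(r)$ we attach a point $y_i$ and a function $\psi_i$. For $y\in Y$ and $1\le b\le q$, they are given by
$$y_{(y,b)}=y\exp(rX_b),\qquad\psi_{(y,b)}=\varphi_y\cdot\frac{\pi_b-\pi_b(y)}{r},$$
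$$y_{(y,0)}=y,\qquad\psi_{(y,0)}=\varphi_y-\sum_{b=1}^q\psi_{(y,b)}.$$
Since $d(y_{(y,b)},y)\le r$, the function $\psi_i$ is supported in $B(y_i,3r)$. On the support of $\varphi_y$ we have $|\pi_b-\pi_b(y)|\le2r$. So the Leibniz rule gives a constant $C_1\ge1$, independent of $r$, such that
\begin{equation}\label{psi}
\|\nabla^s\psi_i\|_\infty\le C_1r^{-s}\qquad(s=0,1,2).
\end{equation}
For a function $g$ on $G$, define
$$Q_rg=\sum_{i\in J(r)}g(y_i)\psi_i.$$
The vector $\pi(y_{(y,b)})-\pi(y)$ is $r$ times the $b$-th unit vector of $\R^q$. It follows that $Q_rh=h$ for every affine $h$. In particular, $\sum_i\psi_i=1$.

\begin{lemma}\label{taylor}
There is $C_0\ge2$, independent of $r$, such that for every smooth $g$ with $\|\nabla^2g\|_\infty<\infty$,
$$\|Q_rg-g\|_\infty\le C_0r^2\|\nabla^2g\|_\infty,\qquad\|\nabla(Q_rg-g)\|_\infty\le C_0r\|\nabla^2g\|_\infty,$$
and
$$\|\nabla^2Q_rg\|_\infty\le C_0\|\nabla^2g\|_\infty.$$
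\begin{proof}
Fix $x\in G$ and consider the affine function
$$h=g(x)+\langle\nabla g(x),\pi(\cdot)-\pi(x)\rangle.$$
For every $z\in G$,
$$|\nabla(g-h)(z)|=|\nabla g(z)-\nabla g(x)|\le\|\nabla^2g\|_\infty\,d(x,z).$$
Integrating along almost shortest horizontal curves starting at $x$, we get
$$|(g-h)(z)|\le\|\nabla^2g\|_\infty\,d(x,z)^2.$$
Since $Q_rh=h$,
$$Q_rg-h=\sum_i(g-h)(y_i)\,\psi_i.$$
Only indices with $d(y_i,x)\le3r$ contribute to the value and the derivatives of this sum at $x$, and there are at most $(q+1)N(4)$ of them. By \eqref{psi},
$$|\nabla^s(Q_rg-h)(x)|\le9(q+1)N(4)C_1\,r^{2-s}\|\nabla^2g\|_\infty\qquad(s=0,1,2).$$
The three estimates follow, because $h(x)=g(x)$, $\nabla h(x)=\nabla g(x)$ and $\nabla^2h=0$.
\end{proof}
\end{lemma}

\begin{prop}\label{carnot}
Every Carnot group carries a Whitney pyramid.
\begin{proof}
Let $\theta=1/(2C_0)\le1/4$, and let $I_k$, $k\in\Z$, be disjoint copies of the sets $J(\theta^k)$. Put
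$$x_j=y_j,\qquad c_j=B(y_j,6r_j),\qquad a_{ji}=\psi_i(y_j)\quad(j\in I_{k+1},\ i\in I_k).$$
The cells of level $k$ cover $G$ and have diameter at most $12\theta^k$. Each point lies in at most $N_0=(q+1)N(7)$ of them. This is (P1). If $a_{ji}\ne0$ then $d(y_i,y_j)\le3r_i$. Since $3r_i+6r_j+r_i\le6r_i$ and $\sum_i\psi_i=1$, condition (P2) holds as well.

To prove (P3), fix $k\in\Z$ and $i\in I_k$. Define
$$g_k=\psi_i,\qquad g_n=Q_{\theta^n}g_{n-1}\quad(n>k).$$
An induction on $n$, using the recursion that defines $a_j^k$, shows that
\begin{equation}\label{entry}
a_j^k(i)=g_n(y_j)\qquad(n\ge k,\ j\in I_{n+1}).
\end{equation}
By \eqref{psi} and the last estimate of Lemma \ref{taylor},
$$\|\nabla^2g_n\|_\infty\le C_1C_0^{\,n-k}\theta^{-2k}.$$
As $C_0\theta=1/2$, the first two estimates of that lemma give, for $n>k$,
$$\|g_n-g_{n-1}\|_\infty\le C_12^{k-n}\theta^{n-k},\qquad\|\nabla(g_n-g_{n-1})\|_\infty\le C_12^{k-n}\theta^{-k}.$$
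Summing these bounds, we obtain for $k\le n\le n'$,
$$\|g_n\|_\infty\le2C_1,\qquad\|\nabla g_n\|_\infty\le2C_1\theta^{-k},\qquad\|g_{n'}-g_n\|_\infty\le C_1\theta^{n+1-k}.$$
In view of \eqref{entry}, whenever $k<|j|\le|j'|$ we have
$$|a_j^k(i)|\le2C_1,\qquad|a_j^k(i)-a_{j'}^k(i)|\le2C_1\theta^{-k}\big(d(y_j,y_{j'})+r_j\big).$$

If $a_j^k(i)\ne0$ then $y_j\in c_i$ by (P2). So $a_j^k$ has at most $N_0$ nonzero entries. Summing over $i$ proves (P3) for $|j|,|j'|>k$, with any $C\ge4C_1N_0$. The bound $\|a_j^k\|_1\le2C_1N_0$ also holds when $|j|=k$. Finally, if $|j|=k$ or $|j'|=k$, then $\rho(j,j')\ge\theta^k$, and the second inequality in (P3) follows from this bound. Thus we may take $C=\max\{12,4C_1N_0\}$.
\end{proof}
\end{prop}

\subsection{Pulling back.}

The next construction splits the preimage of each cell into components, as in the inverse limit construction of Cheeger and Kleiner \cite{CK13}. The weights are left unchanged.

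\begin{prop}\label{pullback}
Let $M$ be separable, and let $f:M\to N$ be $1$-Lipschitz and Lipschitz light. If $N$ carries a Whitney pyramid, then so does $M$.
\begin{proof}
Let the pyramid of $N$ have constants $(\theta,C)$, cells $c_j$, points $y_j$ and weights $a_{ji}$. Let $L$ be the constant in the definition of a Lipschitz light map.

The nodes of level $k$ for $M$ are the pairs $(j,c)$, where $j\in I_k$ and $c$ is a $\theta^k$-component of $f^{-1}(c_j)$. There are countably many, because $M$ is separable. The cell of $(j,c)$ is $c$, and its point is any point of $c$. The weight from $(j,c)$ to a node $(i,c')$ of the previous level is $a_{ji}$ if $c\subset c'$, and $0$ otherwise.

Each $\theta^k$-component of $f^{-1}(c_j)$ lies in a $C\theta^k$-component, so its diameter is at most $LC\theta^k$. A point $x\in M$ lies in exactly one cell for each $j$ with $f(x)\in c_j$, and in no others. Hence (P1) holds.

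Let $(j,c)$ be a node and let $i$ be a parent of $j$. The set $U=\bigcup_{x\in c}B(x,r_i)$ is $r_i$-connected. Since $f$ is $1$-Lipschitz, (P2) in $N$ gives $f(U)\subset c_i$. Therefore $U$ lies in a single $r_i$-component $c'$ of $f^{-1}(c_i)$. This $c'$ is the only component that contains $c$, and (P2) follows.

By induction, $a^k_{(j,c)}$ is obtained from $a_j^k$ by moving each nonzero entry from the index $i$ to the index $(i,c')$, where $c'$ is the $\theta^k$-component of $f^{-1}(c_i)$ that contains $c$. In particular, $\|a^k_{(j,c)}\|_1\le C$.

Consider two nodes $\alpha=(j,c)$ and $\beta=(j',\tilde c)$ of level at least $k$. If $d(x_\alpha,x_\beta)>\theta^k$, then
$$\|a_\alpha^k-a_\beta^k\|_1\le2C\le2C\theta^{-k}\rho(\alpha,\beta).$$
Suppose now that $d(x_\alpha,x_\beta)\le\theta^k$. If both $a_j^k(i)$ and $a_{j'}^k(i)$ are nonzero, then $x_\alpha$ and $x_\beta$ belong to $f^{-1}(c_i)$, and they lie in the same $\theta^k$-component. So the two entries are moved to the same index, and consequently
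$$\|a_\alpha^k-a_\beta^k\|_1=\|a_j^k-a_{j'}^k\|_1\le C\theta^{-k}\rho(j,j').$$
Since $f(x_\alpha)\in c_j$ and $f(x_\beta)\in c_{j'}$,
$$d(y_j,y_{j'})\le d(x_\alpha,x_\beta)+C(r_j+r_{j'}).$$
Hence $\rho(j,j')\le(C+1)\rho(\alpha,\beta)$. This proves (P3), and we have a pyramid with constants $(\theta,LC(C+1))$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:M\to G$ be Lipschitz light. Multiplying the metric of $M$ by a large constant makes $f$ $1$-Lipschitz. This keeps $f$ Lipschitz light and does not change $\F(M)$ up to isometry. By Propositions \ref{carnot} and \ref{pullback}, $M$ carries a Whitney pyramid. We conclude by Theorem \ref{criterion}.
\end{proof}

A bi-Lipschitz embedding is Lipschitz light, and every finite dimensional normed space is isomorphic to a Euclidean space. So we obtain the result announced in the introduction.

\begin{corollary}\label{cor}
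The space $\F(M)$ has a Schauder basis in each of the following cases.
\begin{enumerate}
\item $M$ is any nonempty subset of a finite dimensional normed space.
\item $M$ is any nonempty subset of a Carnot group.
\item $M$ is separable and has finite Lipschitz dimension.
\end{enumerate}
\end{corollary}

Case (3) includes the separable subsets of finite products of metric trees and of Euclidean buildings \cite{Dav21}, as well as the Laakso-type inverse limits of graphs considered in \cite{CK13}. It does not include case (2), since nonabelian Carnot groups have infinite Lipschitz dimension \cite{Dav21}.

\begin{remark}\label{doubling}
We do not know whether every doubling metric space carries a Whitney pyramid, or whether its free space has a basis. Refinable partitions of unity exist on every doubling space. The constructions in \cite{AH13} and \cite{HT14} give H\"older estimates, with exponent arbitrarily close to $1$ in the latter paper, whereas (P3) requires exponent $1$.
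\end{remark}

\end{document}
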